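\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\OE}{\mathrm{OE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Tree-lattice zeta functions and finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Deitmar and Kang proved that the Bass--Ihara zeta function of a cuspidal tree lattice is rational. We prove this by a single substitution on cycles, which replaces each cusp by a finite directed circle. It gives convergence and rationality at once, for any number of cusps and any periods, and expresses the zeta function through one finite matrix of non-negative integers. The determinant formulas of Bass and Ihara and the prime geodesic theorem are deduced afterwards.

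\tableofcontents

\section*{Introduction}

Ihara \cite{Ihara} attached an Euler product to a torsion-free cocompact lattice in $\mathrm{PGL}_2$ over a $p$-adic field. Through the work of Serre, Hashimoto and Bass \cite{Serre,Hashimoto,Bass}, among others, it became an invariant of a group $\Ga$ acting on a tree $Y$. It has the form
$$
Z(u)=\prod_c\bigl(1-w(c)u^{l(c)}\bigr)^{-1},
$$
with one factor for each prime cycle $c$ of $X=\Ga\bs Y$. Here $l(c)$ is the length, and the weight $w(c)$ counts lifts without backtracking. If $X$ is finite, then $1/Z$ is a polynomial, because it equals $\det(1-uT)$ for the transition matrix $T$ on oriented edges.

Arithmetic groups over function fields lead to infinite quotients with cusps. Nagoshi \cite{Nagoshi} obtained rational Selberg zeta functions for principal congruence groups from the trace formula. The general result is the main theorem of Deitmar and Kang \cite[Theorems 2.2 and 4.3]{DK}: for a cuspidal tree lattice and small $|u|$, the product $Z(u)$ converges to a rational function, and $Z(u)^{-1}$ is the limit of the finite principal minors of $1-uT$. Their proof sets up a class of infinite determinants, relates $\det(1-uT)$ to $Z$ through the trace of an operator logarithm, and then derives a recursion by row and column operations on an infinite matrix. It is written out for one cusp of period one. Hong and Kwon \cite{HK} compute further examples by this method. More recently, Kwon \cite{Kwon} has studied a lattice with infinitely many cusps by means of Schur complements and first-return matrices, whose entries are power series. That technique offers a second route to rationality, in which one establishes an Euler product for the first-return determinant and then sums the series belonging to the cusps.

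In this paper we compare the cycles of $X$ directly with those of a finite integer matrix $B$. If there are $s$ cusps, of periods $k_1,\dots,k_s$, the result is
$$
Z(u)=\frac{\prod_{i=1}^s\bigl(1-p_iu^{2k_i}\bigr)}{\det(1-uB)},
$$
where $p_i$ is the product of the branching numbers over one period of the $i$-th cusp. The proof uses no infinite determinant, no elimination and no approximation by finite subgraphs. Its only analytic ingredient is the classical Euler product of a finite matrix \cite{BL}.

The geometric idea is as follows. A cycle which enters a cusp walks out along edges $e_1,\dots,e_d$, turns once, and returns along their inverses $f_d,\dots,f_1$. Since the way back is forced, we may account for each inward step immediately after the corresponding outward step. It is then enough to remember the depth modulo the period $k$, and the cusp closes up to a circle of length $2k$. The picture shows the possible transitions before and after this change for $k=2$.

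\begin{center}
\begin{tikzpicture}[scale=.95]
\foreach \n in {0,1,2,3}
{\node (e\n) at (1.2*\n,1.4) {$e_{\n}$};
 \node (f\n) at (1.2*\n,0) {$f_{\n}$};
 \draw[->] (e\n)--(f\n);}
\node (e4) at (4.8,1.4) {$\cdots$};
\node (f4) at (4.8,0) {$\cdots$};
\foreach \n/\m in {0/1,1/2,2/3,3/4}
{\draw[->] (e\n)--(e\m); \draw[->] (f\m)--(f\n);}
\node (E) at (6.8,1.4) {$e_0$};
\node (F) at (6.8,0) {$f_0$};
\node (a1) at (8,1.4) {$a_1$};
\node (b1) at (9.2,1.4) {$b_1$};
\node (a2) at (10.4,1.4) {$a_2$};
\node (b2) at (11.6,1.4) {$b_2$};
\foreach \x/\y in {E/F,E/a1,a1/b1,b1/a2,a2/b2,b1/F}
{\draw[->] (\x)--(\y);}
\draw[->] (b2) to[bend left=15] (F);
\draw[->] (b2) to[bend right=30] (a1);
\end{tikzpicture}
\end{center}

The only new prime cycles are the circles themselves, and they give the numerator.

The closest precedent is in \cite{DK} itself. For regular trees, Lemma 8.2 of that paper replaces the far part of a cusp by a loop of length two. This is done after rationality has been established, in order to apply the Perron--Frobenius theorem. What we add is the substitution for arbitrary periods, and the observation that it proves the main theorem on its own.

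Section \ref{sec:cusps} fixes the setting. Section \ref{sec:zeta} contains the proof of convergence and rationality, and Section \ref{sec:bass} deduces the statement on principal minors. The remaining sections treat the Ihara formula, an example and the prime geodesic theorem. We do not revisit the twisted $L$-functions or the class number application of \cite{DK}. No result of that paper is used.

\section{Cusps and weights}\label{sec:cusps}

We keep the definitions of \cite{DK}. Let $Y$ be a locally finite tree whose automorphism group has finite quotient, and fix $q\ge1$ such that all valencies are at most $q+1$. Let $\Ga$ be a \emph{tree lattice} acting on $Y$ without inversions, so the edge stabilizers are finite and $\sum_{e\bmod\Ga}|\Ga_e|^{-1}<\infty$. Put $X=\Ga\bs Y$. An oriented edge $e\in\OE(X)$ has an origin $o(e)$, a terminus $t(e)$ and an inverse $e^{-1}$.

For a vertex $x$ of $X$, let $q(x)+1$ be the valency of its lifts. The \emph{weight} $w(e)$ is the number of lifts of $e$ starting at a given lift of $o(e)$. These lifts form one orbit of the stabilizer of that vertex. Set
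$$
w(e,e')=\begin{cases}
w(e')-1& e'=e^{-1},\\
w(e')& o(e')=t(e),\ e'\ne e^{-1},\\
0&\text{otherwise},
\end{cases}
$$
and let $T$ be the matrix $(w(e,e'))_{e,e'\in\OE(X)}$. Its row $e$ has sum $q(t(e))\le q$. (The matrix in \cite{DK} is the transpose, which makes no difference below.)

An end of $Y$ is a \emph{cusp} if its stabilizer in $\Ga$ preserves the horocycles around it and is transitive on one of them, and hence on all nearer ones. The image in $X$ of a ray leading to a cusp is a \emph{cusp section}. It is \emph{periodic} if the valencies along the ray are eventually periodic. We assume throughout that $\Ga$ is \emph{cuspidal}: finitely many periodic cusp sections cover $X$ up to a finite graph. Lattices in rank one groups over non-archimedean local fields are examples \cite{Lubotzky}. The following lemma translates the definition into the usual picture.

\begin{lemma}\label{lem:shape}
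The graph $X$ consists of a finite connected graph $X_\fin$ and $s\ge0$ disjoint rays. Each ray $x_0,x_1,\dots$ meets $X_\fin$ only in $x_0$, and exactly one oriented edge $e_0$ of $X_\fin$ ends at $x_0$. Write $e_{n+1}$ for the edge from $x_n$ to $x_{n+1}$, and put $f_n=e_n^{-1}$ and $q_n=q(x_n)$. Then the sequence $(q_n)_{n\ge0}$ is periodic, and for all $n\ge0$,
\begin{equation}\label{eq:weights}
\begin{aligned}
w(e_n,e_{n+1})&=1,&\qquad w(e_n,f_n)&=q_n-1,\\
w(f_{n+1},f_n)&=q_n,& w(f_{n+1},e_{n+1})&=0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0,y_1,\dots$ be a ray leading to a cusp. For large $n$, the stabilizer of the cusp can move any neighbor of $y_n$ other than $y_{n+1}$ to any other such neighbor, and an element which does so fixes $y_n$. So at most two edges of $X$ start at the image of $y_n$. If there are two, then the cusp section does not turn back there, and it leaves by an edge of weight one.

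Thus almost all vertices of $X$ have degree at most two. Being connected and locally finite, $X$ is a finite graph with finitely many disjoint rays attached. Each ray has infinitely many vertices on one of the given cusp sections. As this section eventually cannot turn back, it eventually follows the ray outward. If we let the rays begin far enough out, then $(q_n)$ is periodic and $w(e_{n+1})=1$, whence $w(f_n)=q_n$. This gives \eqref{eq:weights}.
\end{proof}

For each ray let $k$ be the period of $(q_n)$, and put $p=q_1\cdots q_k$. For the $i$-th ray we write $k_i$ and $p_i$.

\section{Rationality of the zeta function}\label{sec:zeta}

A \emph{cycle} of a square matrix $M$ is a sequence of indices $c=(i_1,\dots,i_m)$, taken up to cyclic shift, whose \emph{weight} $M(c)=\prod_{j\bmod m}M(i_j,i_{j+1})$ is non-zero. Its length is $l(c)=m$. It is \emph{prime} if it is not a repetition of a shorter cycle. For $M=T$ we denote the weight by $w(c)$.

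\begin{definition}
The \emph{Bass--Ihara zeta function} of $\Ga$ is the product
$$
Z(u)=\prod_c\bigl(1-w(c)u^{l(c)}\bigr)^{-1}
$$
over the prime cycles of $T$. Closed paths in $X$ of weight zero, which are admitted in \cite{DK}, only contribute factors equal to $1$.
\end{definition}

\begin{definition}
The finite matrix $B$ is indexed by $\OE(X_\fin)$ together with, for each ray, $2k$ new symbols $a_n,b_n$, where $n\in\Z/k\Z$. On $\OE(X_\fin)$ it agrees with $T$. For each ray we set
\begin{align*}
B(e_0,a_1)&=1,& B(a_n,b_n)&=q_{n-1},\\
B(b_n,a_{n+1})&=1,& B(b_n,f_0)&=q_n-1.
\end{align*}
All other entries are zero. We call $(a_1,b_1,\dots,a_k,b_k)$ the \emph{circle} of the ray.
\end{definition}

The rows $e$, $a_n$ and $b_n$ of $B$ have the sums $q(t(e))$, $q_{n-1}$ and $q_n$, all at most $q$.

\begin{theorem}\label{thm:main}
Let $\Ga$ be a cuspidal tree lattice. For $|u|<1/q$ the product $Z(u)$ converges absolutely, and it equals the rational function
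$$
Z(u)=\frac{\prod_{i=1}^s\bigl(1-p_iu^{2k_i}\bigr)}{\det(1-uB)}.
$$
\end{theorem}

We first recall the identity of Bowen and Lanford \cite{BL} in its weighted form.

\begin{lemma}\label{lem:finite}
Let $M$ be a finite non-negative matrix with row sums at most $q$. For $|u|<1/q$, the product $\prod_c(1-M(c)u^{l(c)})$ over its prime cycles converges absolutely to $\det(1-uM)\ne0$.
\end{lemma}

\begin{proof}
Every cycle is a power of a unique prime cycle $c$, and then has $l(c)$ distinct shifts. Hence
$$
\sum_{m\ge1}\frac{\tr M^m}{m}u^m=\sum_{c\text{ prime}}\ \sum_{j\ge1}\frac{\bigl(M(c)u^{l(c)}\bigr)^j}{j}.
$$
All coefficients are non-negative, and the eigenvalues of $M$ have modulus at most $q$, so both sides converge absolutely. Now apply $z\mapsto e^{-z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $w(f_{n+1},e_{n+1})=0$, a cycle of $T$ which moves inward on a ray must go on to $f_0$. So every cycle of $T$ contains an edge of $X_\fin$, and each maximal stretch outside $X_\fin$, together with the two adjacent edges, reads
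$$
e_0,\ \ e_1,e_2,\dots,e_d,f_d,\dots,f_2,f_1,\ \ f_0
$$
for some ray and some $d\ge1$. Replace every such word by
$$
e_0,\ \ a_1,b_1,a_2,b_2,\dots,a_d,b_d,\ \ f_0,
$$
where the indices of the new symbols are read modulo $k$. The two words have the same length, and for both the product of the transition weights is
$$
q_0q_1\cdots q_{d-1}(q_d-1).
$$

In $B$, a circle can be entered only from $e_0$ to $a_1$, and left only from some $b_n$ to $f_0$. So if a cycle of $B$ contains an edge of $X_\fin$, each of its visits to a circle is a word of the second kind, and the length of this word determines $d$. The substitution is therefore a bijection from the cycles of $T$ onto the cycles of $B$ which contain an edge of $X_\fin$. It preserves lengths and weights. It commutes with repetition, so it matches prime cycles with prime cycles.

The remaining prime cycles of $B$ are the $s$ circles, of lengths $2k_i$ and weights $p_i$. By Lemma \ref{lem:finite},
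$$
\det(1-uB)=\prod_{i=1}^s\bigl(1-p_iu^{2k_i}\bigr)\prod_c\bigl(1-w(c)u^{l(c)}\bigr),
$$
where $c$ runs over the prime cycles of $T$ and the convergence is absolute.
\end{proof}

\section{The Bass formula}\label{sec:bass}

For an infinite matrix $M$ and a finite set $F$ of indices, let $M_F$ be the principal submatrix on $F$. In the terminology of \cite{DK}, $M$ is of \emph{determinant class} if the net $\det M_F$ has a non-zero limit, which is called $\det M$. It is of \emph{strong determinant class} if also $\sum_i|\log M(i,i)|$ converges after omitting finitely many terms, and
$$
\sum_\sigma\prod_i|M(i,\sigma i)|<\infty,
$$
where $\sigma$ runs over the permutations of finite support.

\begin{theorem}\label{thm:bass}
For $|u|<1/q$ the matrix $1-uT$ is of strong determinant class, with $\det(1-uT)=Z(u)^{-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, $\det(1-uT_F)$ is the product of $1-w(c)u^{l(c)}$ over the prime cycles with all edges in $F$. Each prime cycle occurs once $F$ is large enough. By the absolute convergence in Theorem \ref{thm:main}, these subproducts tend to $Z(u)^{-1}\ne0$.

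The diagonal entries of $1-uT$ equal $1$ outside $X_\fin$. The sum over $\sigma$ is bounded by the same sum for $1+|u|T$. Multiplied out, the latter is the sum of $\prod_{c\in C}w(c)|u|^{l(c)}$ over the finite sets $C$ of cycles in which no oriented edge occurs twice. Such cycles are prime, so the sum is at most $\prod_{c\text{ prime}}(1+w(c)|u|^{l(c)})<\infty$.
\end{proof}

This completes the proof of \cite[Theorems 2.2 and 4.3]{DK}.

\section{The Ihara formula}\label{sec:ihara}

On $\Ga$-invariant functions, the adjacency operator of $Y$ has the matrix $A(x,x')=\sum_{e:x\to x'}w(e)$. Let $Q$ be the diagonal matrix with entries $q(x)$. Put
$$
\chi=\chi(X_\fin)-s.
$$
This is the number of vertices minus the number of unoriented edges which remain when the rays are removed from $X$ together with their initial vertices. The Euler number of the finite part in \cite[Theorem 5.1]{DK} has to be read in this way; see also Section \ref{sec:example}. Finally, write $uZ'(u)/Z(u)=\sum_{m\ge1}N_mu^m$, so that
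$$
N_m=\sum_{c\text{ prime},\ l(c)\mid m}l(c)\,w(c)^{m/l(c)}.
$$

\begin{theorem}\label{thm:ihara}
For $|u|<1/q$ one has
$$
\lim_F\det(1-uA_F+u^2Q_F)=(1-u^2)^{\chi}Z(u)^{-1},
$$
where $F$ runs over the vertex sets of finite connected subgraphs of $X$. If $s>0$ and $u\ne0$, then $1-uA+u^2Q$ is not of determinant class.
\end{theorem}

\begin{proof}
We adapt the standard computation for finite graphs, cf.\ \cite{Bass,KS}. Let $F$ be connected and contain the vertices of $X_\fin$. Let $E$ be the set of oriented edges with at least one end in $F$, so that $|F|-|E|/2=\chi$. For $e,e'\in E$ and $x\in F$ put
$$
J(e,e')=\delta_{e^{-1},e'},\qquad U(e,x)=\delta_{t(e),x},\qquad V(x,e)=w(e)\delta_{x,o(e)}.
$$
Then $VU=A_F$ and $VJU=Q_F+1$. The matrix $M=UV-J$ agrees with $T_E$, except that $M(e_n,f_n)=-1$ for the outermost edge $e_n\in E$ of each ray. Using $(1+uJ)^{-1}=(1-uJ)/(1-u^2)$ and $\det(1-CD)=\det(1-DC)$, we get
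\begin{align*}
\det(1-uM)&=\det(1+uJ)\det\bigl(1-uV(1+uJ)^{-1}U\bigr)\\
&=(1-u^2)^{-\chi}\det(1-uA_F+u^2Q_F).
\end{align*}

As for $T$, every cycle of $M$ contains an edge of $X_\fin$. So for fixed $m$ and large $F$, the matrices $M$ and $T$ have the same cycles of length $m$ with the same weights, and $\tr M^m=N_m$. Since the absolute row sums of $M$ are at most $q$, it also follows that $|\tr M^m|\le m\,|\OE(X_\fin)|\,q^m$ for all our $F$. By dominated convergence,
$$
\det(1-uM)=\exp\Bigl(-\sum_{m\ge1}\frac{\tr M^m}{m}u^m\Bigr)\longrightarrow Z(u)^{-1}.
$$

For the last claim, fix a ray. Adjoining a sufficiently distant vertex $x_{jk}$ to any finite set $F$ multiplies the minor by $1+q_0u^2\ne1$. So the net of all minors has no non-zero limit.
\end{proof}

\section{An example}\label{sec:example}

Let $\Ga=\GL_2(\F_q[t])$ act on its $(q+1)$-regular Bruhat--Tits tree. The quotient is a half-line, and its first edge can serve as $X_\fin$, see \cite[II.1.6]{Serre}. Here $s=k=1$ and $p=q$. With the indices ordered as $e_0,f_0,a_1,b_1$, we have
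$$
B=\begin{pmatrix}0&q-1&1&0\\ q&0&0&0\\ 0&0&0&q\\ 0&q-1&1&0\end{pmatrix},
\qquad \det(1-uB)=1-q^2u^2.
$$
So $Z(u)=(1-qu^2)/(1-q^2u^2)$, in agreement with \cite[Section 7]{DK}.

We can also check the exponent $\chi=0$ directly. Put $z=qu^2$ and $D_n=1+z+\dots+z^n$. The minor of the tridiagonal matrix $1-uA+u^2Q$ on the first $n+1$ vertices is $(1+z)D_n-(q+1)zD_{n-1}$. It tends to $(1-qz)/(1-z)=Z(u)^{-1}$.

\section{The Prime Geodesic Theorem}

As in \cite[Section 8]{DK}, we use the Perron--Frobenius theorem \cite[XIII.2]{Gantmacher}. It states that for a finite irreducible non-negative matrix of spectral radius $\rho>0$, there is $\Delta\in\N$ such that the eigenvalues of modulus $\rho$ are the numbers $\rho\zeta$ with $\zeta^\Delta=1$, each of algebraic multiplicity one.

\begin{theorem}
Suppose that $Y$ is $(q+1)$-regular with $q\ge2$. Then there are $\Delta\in\N$ and $\varepsilon>0$ with
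$$
N_m=\Delta\one_{\Delta\Z}(m)q^m+O\bigl((q-\varepsilon)^m\bigr).
$$
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives $N_m=\tr B^m-2sq^{m/2}\one_{2\Z}(m)$. All rows of $B$ have sum $q$, so its spectral radius is $q$. It remains to show that $B$ is irreducible.

We show this first for $T$, by the usual argument for a Markov chain with a finite invariant measure. Let $\mu(e)$ be the reciprocal of the order of the stabilizer of a lift of $e$. The total mass of $\mu$ is finite. The orbit formula gives $\mu(e)w(e,f)=\mu(f)w(f^{-1},e^{-1})$, and hence
$$
\sum_e\mu(e)w(e,f)=q\mu(f).
$$
Let $S$ be the set of edges which can be reached from a given edge by transitions of positive weight. Sum the last identity over $f\in S$. The terms with $e\in S$ already contribute $q\mu(S)$, so no transition of positive weight enters $S$ from outside. Thus the preimage of $S$ in $Y$ is closed under forward and backward steps without backtracking. As $q\ge2$, any two edges leaving a vertex of $Y$ have a common predecessor. So the preimage contains all or none of the oriented edges incident with any given vertex. Since $Y$ is connected, $S=\OE(X)$.

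By the substitution of Section \ref{sec:zeta}, every oriented edge of $X_\fin$ can then be reached from every other one in $B$ as well. Each circle is reached from its $e_0$, and leads to its $f_0$ because $q-1>0$. So $B$ is irreducible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{BL} R. Bowen and O. E. Lanford III, \emph{Zeta functions of restrictions of the shift transformation}, Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 43--49.

\bibitem{DK} A. Deitmar and M.-H. Kang, \emph{Tree-lattice zeta functions and class numbers}, Michigan Math. J. \textbf{67} (2018), 617--645. Statement numbers refer to arXiv:1402.4759.

\bibitem{Gantmacher} F. R. Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, New York, 1959.

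\bibitem{Hashimoto} K. Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. \textbf{15} (1989), 211--280.

\bibitem{HK} S. Hong and S. Kwon, \emph{Zeta functions of geometrically finite graphs of groups}, arXiv:2302.08850.

\bibitem{Ihara} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan \textbf{18} (1966), 219--235.

\bibitem{KS} M. Kotani and T. Sunada, \emph{Zeta functions of finite graphs}, J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 7--25.

\bibitem{Kwon} S. Kwon, \emph{Zeta renormalization and pressure at infinity for an infinitely cusped tree lattice}, arXiv:2608.25786.

\bibitem{Lubotzky} A. Lubotzky, \emph{Lattices in rank one Lie groups over local fields}, Geom. Funct. Anal. \textbf{1} (1991), 405--431.

\bibitem{Nagoshi} H. Nagoshi, \emph{On arithmetic infinite graphs}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{76} (2000), 22--25.

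\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\end{thebibliography}

\end{document}
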